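# A short proof that $F[\mathbb N_0[r]]$ satisfies the almost ACCP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu, Gotti, Li and Zhao proved that the monoid algebra $\mathbb Q[M_{3/4}]$ satisfies the almost ACCP but not the ACCP, where $M_r$ is the additive monoid generated by $1,r,r^2,\dots$. We give a one-page proof that uses only carrying of digits and additivity of degree. It works over every field and for every rational $r\in(0,1)$ that is not a unit fraction, so it also proves Gotti's conjecture on the atomicity of $\mathbb Q[M_r]$. An independent appendix gives a short proof of the second theorem of the same authors.

## 1. Introduction

Let $R$ be an integral domain. A nonzero $f\in R$ is *atomic* if it is a unit or a product of irreducibles. It *satisfies the ACCP* if every ascending chain of principal ideals starting at $fR$ stabilizes. The domain has either property if all its nonzero elements do.

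We say that $R$ satisfies the *almost ACCP* if every finite nonempty set $S\subseteq R\setminus\{0\}$ has an atomic common divisor $d$ such that $f/d$ satisfies the ACCP for some $f\in S$. This condition, due to Gotti and Li [5], lies between the ACCP and atomicity.

For a field $F$ and an additive submonoid $M$ of $\mathbb Q_{\ge0}$, the monoid algebra $F[M]$ consists of the finite sums $\sum\lambda_mx^m$ with $\lambda_m\in F$ and $m\in M$. For a positive rational $r$, put
$$M_r=\mathbb N_0[r]=\langle 1,r,r^2,\dots\rangle .$$

### Known results

Grams [6] found the first atomic domain without the ACCP. Gotti [3] conjectured that $\mathbb Q[M_r]$ is atomic whenever $M_r$ is atomic. The best previous results that I know are the following.

* Bu, Gotti, Li and Zhao [1, Theorem 4.9] proved that $\mathbb Q[M_{3/4}]$ satisfies the almost ACCP but not the ACCP. This was the first one-dimensional atomic monoid algebra without the ACCP. Their proof studies how the polynomials $P(x^{2^n})$ factor in $\mathbb Z[x]$. It uses splitting sequences, congruences modulo powers of $2$, Kronecker's theorem, cyclotomic polynomials and Newton's identities.
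* By a separate construction, the same authors [1, Section 5] obtained a rank-one monoid whose algebra over every field satisfies the almost ACCP but not the ACCP.
* Panpaliya [7] proved Gotti's conjecture when $r$ has odd denominator, using splitting sequences and algebraic number theory.
* Gotti, Kulkarni and Polo [4] recently showed that the algebras of generalized Grams monoids are atomic over many fields, though not over all. Those algebras never satisfy the almost ACCP.

### What is new

**Theorem 1.** *Let $F$ be any field, and let $r=a/b$, where $a,b$ are coprime integers with $1<a<b$. Then $F[M_r]$ is a one-dimensional domain that satisfies the almost ACCP but not the ACCP.*

The case $F=\mathbb Q$, $r=3/4$ is the main theorem of [1]. To my knowledge, the statement for all $F$ and all such $r$ is new.

Three ingredients of the proof are known, and we reprove what we use.

* Carrying in $M_r$ is standard [2], and the almost ACCP for the monoid $M_r$ itself is due to Gotti and Li [5].
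* The plan of dividing by a monomial to produce one well-behaved exponent comes from [1].
* So does the observation that small elements of $M_r$ have numerators divisible by a high power of $a$.

The new step is equation (3) below. In a factorization $f=gh$ with $g$ of small degree, we compare only the terms whose exponents lie in one coset of $a^n\mathbb Z[1/b]$. This replaces all the polynomial factorization theory in Sections 3 and 4 of [1].

## 2. Proof of Theorem 1

### Degrees

Let $M$ be a submonoid of $\mathbb Q_{\ge 0}$. The *exponents* of a nonzero $f=\sum\lambda_mx^m\in F[M]$ are the $m$ with $\lambda_m\ne0$, and $\deg f$ is the largest one. Leading terms multiply. So $F[M]$ is a domain, degree is additive, and the units are the elements of degree $0$.

Say that $f$ has a *degree gap* if there is $\varepsilon>0$ such that every nonunit divisor of $f$ has degree at least $\varepsilon$. Such an $f$ satisfies the ACCP, because each strict step in a chain of principal ideals starting at $f$ lowers the degree by at least $\varepsilon$. It is also atomic: a factorization of $f$ into nonunits has at most $(\deg f)/\varepsilon$ factors, and a longest one consists of irreducibles.

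### Digits

For the rest of the proof, let $M=M_r$. Consider the additive groups
$$H_n=r^n\,\mathbb Z[1/b]=a^n\,\mathbb Z[1/b]\qquad(n\ge0).$$
They decrease with $n$, and $r^i\in H_n$ for $i\ge n$. Since $\gcd(a,b)=1$ and $a>1$,
$$H_n\cap\mathbb Z=a^n\mathbb Z\qquad\text{and}\qquad\bigcap_nH_n=\{0\}.\tag{1}$$

Every element of $M$ is a finite sum $\sum c_ir^i$ with *digits* $c_i\in\mathbb N_0$. Given $n$, we can *carry* by applying the relation $ar^i=br^{i+1}$ as often as possible for $i=0,\dots,n-1$ in turn. This makes $c_0,\dots,c_{n-1}$ smaller than $a$ and does not change the digits after $c_n$.

Call $s\in M$ *reduced* if it has an expression in which all digits are smaller than $a$.

**Lemma 2.** *If $f\in F[M]$ has a reduced exponent $s$, then $f$ has a degree gap.*

*Proof.* By (1), we can choose $n\geq1$ so large that $s=\sum_{i<n}c_ir^i$ with $0\le c_i<a$, and no other exponent of $f$ lies in $s+H_n$. We first show that
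$$s\text{ is the least element of }M\cap(s+H_n).\tag{2}$$
Let $t\in M\cap(s+H_n)$. By carrying, write $t=\sum c_i'r^i$ with $c_i'<a$ for $i<n$. Suppose that $c_i'\ne c_i$ for some $i<n$, and take the least such $i$. Reducing $t-s$ modulo $H_{i+1}$ gives $(c_i'-c_i)r^i\in H_{i+1}$. So $c_i'-c_i\in H_1\cap\mathbb Z=a\mathbb Z$, which is impossible since $0<|c_i'-c_i|<a$. Hence $t=s+\sum_{i\ge n}c_i'r^i\ge s$, proving (2).

Now suppose that $f=gh$ in $F[M]$ with $\deg g<r^{n-1}$. Each exponent of $g$ is then a sum of powers $r^i$ with $i\ge n$, so it lies in $H_n$. Thus multiplication by $g$ preserves the classes of exponents modulo $H_n$.

Let $h_0$ be the sum of the terms of $h$ with exponent in $s+H_n$. Keeping only the terms of $f=gh$ with exponent in this coset, we get
$$\lambda x^s=g\,h_0,\tag{3}$$
where $\lambda\ne0$ is the coefficient of $x^s$ in $f$. So $h_0\ne0$, and $\deg h_0\ge s$ by (2). Therefore $\deg g=0$. Hence every nonunit divisor of $f$ has degree at least $r^{n-1}$. ∎

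*Proof of Theorem 1.* Let $S\subseteq F[M]\setminus\{0\}$ be finite and nonempty, and let $E$ be the set of all exponents of members of $S$. Choose $n$ with $E\subseteq\langle1,r,\dots,r^n\rangle$. By carrying, write each $e\in E$ as
$$e=s_e+k_er^n,\qquad s_e\text{ reduced},\quad k_e\in\mathbb N_0 .$$
Let $k=\min_{e\in E}k_e$ and $d=(x^{r^n})^k$. Then $d$ divides every member of $S$. It is atomic, because $r^n$ is reduced and so $x^{r^n}$ is atomic by Lemma 2.

Choose $f\in S$ having an exponent $e$ with $k_e=k$. Then $f/d$ has the reduced exponent $s_e$, so it satisfies the ACCP by Lemma 2. This proves the almost ACCP.

The ACCP fails because
$$x^{ar^i}=x^{ar^{i+1}}\cdot x^{(b-a)r^{i+1}}\qquad(i\ge0),$$
so the principal ideals generated by the $x^{ar^i}$ increase strictly.

Finally, each monomial $x^m$ has a power in $F[x]$. So $F[M]$ is integral over $F[x]$ and has dimension one. ∎

This settles Gotti's conjecture, over any field.

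**Corollary 3.** *Let $F$ be a field and $r$ a positive rational. If $M_r$ is atomic, then $F[M_r]$ is atomic.*

*Proof.* If $r\ge1$, every nonzero nonunit has degree at least $1$, so every nonzero element has a degree gap. If $r=1/b$ with $b>1$ an integer, then $r^i=br^{i+1}$ shows that $M_r$ has no atoms, so this case does not occur. In the remaining case, the proof of Theorem 1 with $S=\{f\}$ writes any nonzero $f$ as $d\cdot(f/d)$ with both factors atomic. ∎

## Appendix. The second monoid of Bu, Gotti, Li and Zhao

Theorem 1 already gives a rank-one monoid that works over every field, which was the aim of [1, Section 5]. For completeness, we also treat the particular monoid constructed there. Nothing above depends on this appendix.

Let $p_1,p_2,\dots$ be distinct primes. Let $q_n$ be integers with $1<q_n<p_n$ and $q_n\to\infty$, and assume that the numbers $\alpha_n=q_n/p_n$ satisfy $\sum\alpha_n<\frac12$. The sequences in [1] meet these conditions. Put
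$$\beta_j=1-\alpha_1-\dots-\alpha_j>\tfrac12\qquad(j\ge0).$$
Let $A$ be the set of finite sums $\sum c_i\alpha_i$ in which one coefficient is $2$ or $3$ and all others are $0$ or $1$. Let $L$ be the monoid generated by $A$ and all the $\beta_j$.

**Theorem 4** ([1, Theorem 5.13 and its corollary]). *For every field $F$, the domain $F[L]$ satisfies the almost ACCP but not the ACCP.*

The proof streamlines the one in [1]. Step 2 is essentially their Lemma 5.6, and the weight $w$ in Step 3 is their indicator map $\mathcal I_n$. A single degree-gap argument replaces their two-case analysis of chains.

*Proof.* We use two observations.

**(a)** The nonzero elements of $\langle A\rangle$ are the finite sums $\sum c_i\alpha_i$ with all $c_i\in\mathbb N_0$ and some $c_i\ge2$. Indeed, given such a sum, split each coefficient $c_i\ge2$ into $2$'s and $3$'s, and attach all terms with coefficient $1$ to one of the pieces. The converse is clear.

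**(b)** Let $m=t+\sum c_i\alpha_i$ be a finite sum with $t,c_i\in\mathbb Z$. Then $p_n$ divides the denominator of $m$ if and only if $p_n\nmid c_n$. In particular, $m$ determines $c_n$ modulo $p_n$.

Call $e\in L$ *good* if $e-\beta_j\in L$ for only finitely many $j$.

*Step 1: every $\beta_i$ is good.* Suppose that $j>i$ and that $\beta_i-\beta_j=\alpha_{i+1}+\dots+\alpha_j$ lies in $L$. This number is in $(0,\frac12)$, so it is a nonzero element of $\langle A\rangle$. By (a), it equals $\sum c_l\alpha_l$ with all $c_l\ge 0$ and some $c_n\ge2$. By (b), $c_n\equiv0$ or $1\pmod{p_n}$, so $c_n\ge p_n$. The sum is then at least $q_n>1$, a contradiction.

*Step 2: if $e$ is not good, then $e-\beta_n\in L$ for all large $n$.* Choose $i$ with $e-\beta_i\in L\setminus\{0\}$. Write $e=\beta_i+u+v$, where $u$ is a generator and $v\in L$. We apply (a). If $u\in A$, then $\beta_i+u-\beta_n\in\langle A\rangle$ for $n>i$. If $u=\beta_j$, then $\beta_i+u-2\beta_n\in\langle A\rangle$ for $n>\max(i,j)$. In both cases $e-\beta_n\in L$.

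*Step 3: if $f\in F[L]$ has a good exponent $e$, then $f$ has a degree gap.* Let $\Delta=\deg f$. Choose $N\ge1$ such that for all $n>N$:

* $q_n>3\Delta$;
* $p_n$ divides the denominator of no exponent of $f$;
* $e-\beta_n\notin L$.

Suppose that $f=gh$ with $0<\deg g<\min(\alpha_1,\dots,\alpha_N)$. Then $\deg g$ is a nonempty sum of elements of $A$, and this sum involves some $\alpha_n$ with $n>N$. Fix this $n$.

Write any $m\in L$ with $m\le\Delta$ as a sum of generators, and expand the sum as $t+\sum c_i\alpha_i$. At most $2\Delta$ of the generators are $\beta$'s, and each contributes $0$ or $-1$ to $c_n$. The generators from $A$ together contribute between $0$ and $\Delta/\alpha_n$. Hence
$$-2p_n/3<c_n<p_n/3 .$$
By (b), the integer $w(m):=c_n$ therefore depends only on $m$. It follows that $w(m+m')=w(m)+w(m')$ whenever $m,m'\in L$ and $m+m'\le\Delta$. Moreover, $w(\deg g)>0$, and $w$ vanishes on the exponents of $f$.

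Replacing each $x^m$ by $x^my^{w(m)}$ thus turns $f=gh$ into an identity $f=\tilde g\tilde h$ in the domain $F[L][y,y^{-1}]$. Since $\deg_yf=0$ and $\deg_y\tilde g>0$, we get $\deg_y\tilde h<0$. So every exponent $m$ of $h$ has $w(m)<0$, which forces $m-\beta_j\in L$ for some $j\ge n$. But $e$ is the sum of an exponent of $g$ and an exponent of $h$. Hence $e-\beta_j\in L$ for some $j>N$, a contradiction.

*Step 4: conclusion.* Let $S\subseteq F[L]\setminus\{0\}$ be finite and nonempty. As long as no member has a good exponent, Step 2 lets us divide all members by a common $x^{\beta_n}$. Each division lowers the degrees by more than $\frac12$, so the process stops. The product $d$ of the monomials removed is atomic by Steps 1 and 3. For some $f\in S$, the quotient $f/d$ has a good exponent, so it satisfies the ACCP by Step 3. This proves the almost ACCP.

The ACCP fails because $x^{2\beta_n}=x^{2\beta_{n+1}}\,x^{2\alpha_{n+1}}$ for all $n\ge0$. ∎
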